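# The equivariant coarse Novikov conjecture and coarse embeddings: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Wang and Yu state that the equivariant coarse index map is injective for an action with bounded distortion, provided that the group and the quotient embed coarsely into Hilbert space. We show that this statement is false as printed, even for a free action of a direct sum of finite groups with quotient a ray. Their argument tacitly uses a uniform properness condition. We give a short proof of the theorem with that condition restored, and of a more general result. The proof uses no localization algebras, twisted Roe algebras or groupoids, and no known case of the Baum–Connes conjecture.

## 1. Introduction

Throughout, a countable group $\Gamma$ acts properly and isometrically on a discrete metric space $X$ of bounded geometry. We study the index map
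$$\operatorname{Ind}_\Gamma:\ \varinjlim_d K_*^\Gamma(P_d(X))\longrightarrow K_*(C^*(X)^\Gamma),$$
where $P_d(X)$ is the Rips complex. *Embeddable* means coarsely embeddable into Hilbert space. A family of spaces is *uniformly embeddable* if its members have coarse embeddings with common control functions $\rho_\pm$.

The main theorem of Fu, Wang and Yu [FWY, Theorem 1.2] asserts that $\operatorname{Ind}_\Gamma$ is injective if $\Gamma$ and $X/\Gamma$ are embeddable and the action has *bounded distortion*. This means that, for a fundamental domain $\Delta$,
$$\sup_{x\in\Delta}d(\gamma x,x)<\infty\quad\text{for every }\gamma\in\Gamma. \tag{BD}$$

**That statement cannot be proved at its printed strength, because it is false.**

**Theorem A.** *There is a direct sum $\Gamma$ of countably many finite groups, acting freely, properly and isometrically on a bounded geometry space $X$, such that:*

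1. *$\Gamma$ is embeddable and $X/\Gamma$ is isometric to $\mathbb N$;*
2. *$\sup_{x\in X}d(\gamma x,x)<\infty$ for every $\gamma$, so (BD) holds for every fundamental domain;*
3. *the kernel of $\operatorname{Ind}_\Gamma$ contains an element of infinite order.*

The missing hypothesis is the lower bound that complements (BD):
$$\{\gamma\in\Gamma: d(\gamma x,x)\le R\text{ for some }x\in\Delta\}\ \text{ is finite for every }R. \tag{UP}$$
Section 2.5 shows where the argument of [FWY] needs it. Together, (BD) and (UP) are what Fu and Zhang [FZ] call *controlled distortion*. We prove the following more general result.

**Theorem B.** *Let $\pi:X\to Y$ be a $\Gamma$-invariant bornologous map to an embeddable discrete space of bounded geometry. Suppose that for each $L$ the tubes $\pi^{-1}(B(y,L))$, $y\in Y$, are uniformly embeddable. Then $\operatorname{Ind}_\Gamma$ is injective.*

**Corollary C (the corrected theorem).** *If $X/\Gamma$ is embeddable and the orbits are uniformly embeddable, then $\operatorname{Ind}_\Gamma$ is injective. In particular, this holds if $\Gamma$ and $X/\Gamma$ are embeddable and some fundamental domain satisfies (BD) and (UP).*

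*Proof.* Take $Y=X/\Gamma$. Its balls are images of balls in $X$, so it has bounded geometry. A tube is the $L$-neighbourhood of an orbit, so the tubes are uniformly embeddable when the orbits are. Under (BD) and (UP), the orbit maps $\Gamma\to\Gamma x$, $x\in\Delta$, are coarse equivalences with common control functions. ∎

### Previous results

For trivial $\Gamma$, Corollary C is due to Yu [Y]. For $X=\Gamma$ it is due to Skandalis, Tu and Yu [STY]. With an embeddable quotient and uniformity assumptions on the orbits, $\operatorname{Ind}_\Gamma$ is an isomorphism for amenable groups [DFW] and for a-T-menable groups [FZ]. Related injectivity theorems for group extensions appear in [D, WZ].

Guo [G] proved injectivity for free actions on an embeddable space $X$. He identifies $\operatorname{Ind}_\Gamma$ with a groupoid assembly map and applies Tu's theorem on the Baum–Connes conjecture for a-T-menable groupoids. Taking $Y$ to be a point in Theorem B recovers this result without freeness.

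The ordinary coarse Novikov conjecture was recently disproved [O]. That space is not embeddable, so it does not contradict [FWY].

### What is new

To my knowledge, Theorem A, the generality of Theorem B, and the proof of Theorem B are new.

The proof in [FWY] builds several twisted Roe and localization algebras and compares them by repeated cutting and pasting. We replace this by one observation. A class with zero index is represented by an invertible operator. Its product with a slowly varying Bott element is still invertible, and a straight-line homotopy in a larger Rips complex makes that product degenerate. The only inputs are formal properties of $KK$-theory and the Bott periodicity theorem of [HKT], which [FWY] also uses.

Several ingredients are borrowed. Twisting an invertible operator by an almost flat bundle goes back to Gromov and Lawson; compare the slant products of [EWZ]. Rescaled Bott elements come from [Y], the use of two embeddings from [FWY, D], and parameters in the universal proper space from [K, EM]. The use of Kazhdan projections in Theorem A goes back to [HLS]. The example in [O] also moves an index through expanders whose sizes change by bounded factors.

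### Conventions

The *vertices* of a point $z\in P_d(X)$ are those with nonzero barycentric coordinate.

We use the usual definition of the index, as in [FWY, §2]. Put $P=P_d(X)$. A class in $K_i^\Gamma(P)=KK_i^\Gamma(C_0(P),\mathbb C)$ is represented by an invariant finite propagation operator on an admissible module. Let $D^*$ be the norm closure of the invariant finite propagation operators that commute with $C_0(P)$ modulo compacts. The representing operator defines an element of $K_{i+1}(D^*/C^*(P)^\Gamma)$, whose boundary is the index. One then passes to $\varinjlim_d K_i(C^*(P_d(X))^\Gamma)\cong K_i(C^*(X)^\Gamma)$.

Sections 2 and 3 are independent of each other.

## 2. The counterexample

### 2.1. Slowly growing chains of expanders

Write $e_{ik}(b)$ for an elementary matrix. For $m\ge1$ put
$$R_m=\mathbb F_2[t]/(t^{2^{m+1}}),\qquad G_m=SL_3(R_m),\qquad g_m=e_{12}(t^{2^m}),\qquad C_m=\{1,g_m\}.$$

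We build $R_m$ from $\mathbb F_2$ one monomial at a time. For $a=2^m,2^{m-1},\dots,1$ in turn, adjoin the monomials $t^j$ for which $j<2^{m+1}$ is an odd multiple of $a$, in decreasing order of $j$. Just after $t^j$ is adjoined, the linear span of the monomials present is the subring $\mathbb F_2[t^{2a},t^j]$. This gives a chain of two-generated subrings, each of index $2$ in the next, from $\mathbb F_2[t^{2^m}]$ to $R_m=\mathbb F_2[t^2,t]$.

Each ring $R$ in the chain is local with residue field $\mathbb F_2$. Hence $SL_3(R)$ is generated by elementary matrices and has order $168\,(|R|/2)^8$. We obtain a chain of groups
$$C_m<SL_3(\mathbb F_2[t^{2^m}])<\dots<G_m$$
in which consecutive indices are at most $2^{15}$.

Give $C_m$ the generator $g_m$. Give $SL_3(\mathbb F_2[t^{2a},t^j])$ the list of 18 generators
$$e_{ik}(1),\quad e_{ik}(t^{2a}),\quad e_{ik}(t^j)\qquad(i\ne k).$$
These are the images of the generating involutions $e_{ik}(1),e_{ik}(x),e_{ik}(y)$ of the single group $EL_3(\mathbb F_2[x,y])$.

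By [EJ, Theorem 1.1], $EL_3$ of any finitely generated unital ring has property (T). So there is $\lambda<1$, independent of $m$, with the following property. For every group $F$ in these chains, with generators $S$, and every unitary representation $\sigma$ of $F$,
$$\Big\|M^k-\frac1{|F|}\sum_{h\in F}\sigma(h)\Big\|\le\lambda^k,\qquad\text{where }M=\frac12+\frac1{2|S|}\sum_{s\in S}\sigma(s). \tag{2.1}$$
For $F=C_m$ the left side is zero when $k\ge1$.

### 2.2. The space

Let $\Gamma=\bigoplus_m G_m$. The map $\gamma\mapsto\big(m(\delta_{\gamma_m}-\delta_1)\big)_m\in\bigoplus_m\ell^2(G_m)$ is a coarse embedding.

Divide $\mathbb N$ into consecutive intervals $I_m=[l_m,r_m]$, with midpoints $c_m$. Label the points $n\in I_m$ by groups with generators $(F_n,S_n)$ as follows: go up the $m$-th chain, stay at its top for $2m+1$ points, and come down again. Thus
$$F_{l_m}=F_{r_m}=C_m,\qquad F_n=G_m\ \text{ for }|n-c_m|\le m.$$

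Let $X=\Gamma\times\mathbb N$, and call $n$ the *level* of $(\gamma,n)$. Give $X$ the path metric in which $(\gamma,n)$ is joined to

- $(\gamma,n+1)$ by an edge of length $1$;
- $(\gamma s,n)$ by an edge of length $1$, for each $s\in S_n$;
- $(\gamma a,n)$ by an edge of length $j$, for each $j\ge1$ and $a\in G_j$.

All edges have length at least $1$. At most $20+\sum_{j\le R}|G_j|$ edges of length at most $R$ meet any vertex. So $X$ has bounded geometry.

Left multiplication is a free isometric action. It is proper because balls are finite, and its quotient is $\mathbb N$. Since $G_j$ is normal in $\Gamma$, each of its elements moves every point of $X$ by at most $j$. This proves (1) and (2) of Theorem A.

**Lemma 2.1.** *The element $g_m$ moves every point of level $c_m$ by at least $m$.*

*Proof.* Suppose that a path of length less than $m$ joins $(\gamma,c_m)$ to $(g_m\gamma,c_m)$. It stays in the levels $|n-c_m|<m$, and it uses edges of the third kind only with $j<m$. Projecting to $G_m$, we see that $\gamma^{-1}g_m\gamma$ is a product of fewer than $m$ matrices $e_{ik}(b)$ with $b\in\{1,t,t^2\}$.

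Its entries therefore have degree at most $2m-2<2^m$. But it is congruent to the identity modulo $t^{2^m}$. So it equals the identity, a contradiction. ∎

### 2.3. A class with zero index

For $n\in\{l_m,r_m\}$, the midpoints of the edges $\{(\gamma,n),(\gamma g_m,n)\}$ form an orbit $\Gamma/C_m$ in $P_1(X)$. Let $O_+$ be the union of these orbits over all left endpoints $l_m$, and $O_-$ the union over all right endpoints $r_m$.

These sets are closed and discrete, so $C_0(P_1(X))$ acts on $\ell^2(O_\pm)$ by compact operators. With the zero operator we obtain a class
$$\alpha=[\ell^2(O_+)]-[\ell^2(O_-)]\in K_0^\Gamma(P_1(X)).$$

**Proposition 2.2.** $\operatorname{Ind}_\Gamma(\alpha)=0$.

*Proof.* Since the action is free, we may realize $C^*(X)^\Gamma$ on $\ell^2(X)\otimes\mathcal L$, where $\mathcal L=\bigoplus_m\ell^2(G_m/C_m)$ carries the trivial action.

For $n\in I_m$, let $F_n$ act on $\Gamma\times F_n/C_m$ by
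$$h\cdot(\gamma,a)=(\gamma h^{-1},ha).$$
This action is free and commutes with the left action of $\Gamma$ on the first factor. Its orbits are the fibres of the map $(\gamma,a)\mapsto\gamma a\in\Gamma/C_m$. Define a $\Gamma$-equivariant isometry
$$V_n:\ell^2(\Gamma/C_m)\to\ell^2(\Gamma\times F_n/C_m)\subset\ell^2(\Gamma)\otimes\mathcal L$$
by sending each basis vector to the normalized indicator function of its fibre. Put $Q_n=V_nV_n^*$, acting on level $n$, and let $Q=\bigoplus_nQ_n$.

The projection $Q_n$ is the average over $F_n$. Let $M_n$ be the operator of (2.1) on $\ell^2(\Gamma\times F_n/C_m)$, extended by zero. Then $\bigoplus_nM_n$ is invariant and has propagation at most $1$. It is locally compact because each $F_n/C_m$ is finite. By (2.1) its powers converge in norm to $Q$. Hence $Q\in C^*(X)^\Gamma$.

At an endpoint of $I_m$, the isometry $V_n$ sends the midpoint of an edge to the normalized sum of its two ends. The index of $[\ell^2(O_\pm)]$ is the class of the projection onto $\ell^2(O_\pm)$, transported to our module by any equivariant isometry of finite propagation. Therefore
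$$\operatorname{Ind}_\Gamma(\alpha)=[p_+]-[p_-],\qquad p_+=\bigoplus_mQ_{l_m},\quad p_-=\bigoplus_mQ_{r_m}.$$

If $n,n+1\in I_m$, then one of $F_n,F_{n+1}$ contains the other, with index $k_n\le2^{15}$. The corresponding fibres are nested in the same way, so
$$V_{n+1}^*V_n=k_n^{-1/2}\cdot1.$$
Let $\Sigma$ map level $n$ to level $n+1$ by $k_n^{1/2}$ times the identity, and let it vanish on the levels $r_m$. This operator is bounded, invariant and of propagation $1$. So $w=Q\Sigma Q$ lies in $C^*(X)^\Gamma$. Its nonzero blocks are $V_{n+1}V_n^*$, which gives
$$w^*w=Q-p_-,\qquad ww^*=Q-p_+.$$
Thus $[p_+]=[p_-]$. ∎

### 2.4. The class survives at every scale

**Proposition 2.3.** *For every integer $d\ge1$, the image of $\alpha$ in $K_0^\Gamma(P_d(X))$ has infinite order.*

*Proof.* Fix $m>3d$. Put $g=g_m$ and $\Gamma_m=G_1\oplus\dots\oplus G_m$. Let $\tau:P_d(X)\to\mathbb R$ be the affine extension of the level, and set
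$$U=\{z:\tau(z)<c_m\text{ and all vertices of }z\text{ lie in }\Gamma_m\times\mathbb N\}.$$

A path of length at most $d$ that starts at a level $\le c_m$ multiplies the group coordinate only by elements of $\Gamma_m$. So "all vertices" may be replaced by "some vertex" in this definition, and $U$ is open. It is $g$-invariant, and its vertices lie in the finite set $V=\Gamma_m\times\{n:n\le c_m+d\}$. Thus $\overline U$ is compact, and $\overline U\setminus U\subset\tau^{-1}(c_m)$.

Suppose that $g$ fixed a point of $\tau^{-1}(c_m)$. It would permute that point's vertices, moving each by at most $d$. Those vertices are within $d$ of level $c_m$. So $g$ would move a point of level $c_m$ by at most $3d$, contrary to Lemma 2.1. It follows that the fixed set $U^g$ is compact.

Regard points of $U$ as probability vectors in $\mathbb C^V$, and put $\Phi(z)=z-gz$. Then $\Phi(gz)=-\Phi(z)$, and $\Phi$ vanishes exactly on $U^g$. Let $g$ act on $\Lambda^j\mathbb C^V$ by the scalar $(-1)^j$. Exterior multiplication by $\Phi$ is then a $C_m$-equivariant complex of vector bundles on $U$, exact off a compact set. It defines a compactly supported class in $K^0_{C_m}(U)$.

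Restrict $\alpha$ to the subgroup $C_m$ and the open set $U$, and pair it with this class. The result is the virtual representation
$$\big(\ell^2(O_+\cap U)-\ell^2(O_-\cap U)\big)\otimes\big(\Lambda^{\rm even}\mathbb C^V-\Lambda^{\rm odd}\mathbb C^V\big).$$
Its character at $g$ equals
$$2^{|V|}\big(|O_+\cap U^g|-|O_-\cap U^g|\big).$$

The stabilizers in the orbits at levels $l_j,r_j$ lie in $G_j$. So the $g$-fixed points of $O_-$ all have level $r_m>c_m$, and none lies in $U$. On the other hand, $O_+\cap U^g$ contains the midpoint of $\{(1,l_m),(g,l_m)\}$. We have therefore found a homomorphism $K_0^\Gamma(P_d(X))\to\mathbb Z$ that is positive on $\alpha$. ∎

No nonzero multiple of $\alpha$ vanishes at any scale, so $\alpha$ has infinite order in the direct limit. Together with Proposition 2.2, this proves Theorem A. ∎

### 2.5. Where the original argument uses (UP)

In [FWY, §5], a Bott map is defined on a fundamental domain and extended equivariantly. The point $\gamma x$, for $x\in\Delta$, thus receives the $\gamma$-translate of a rescaled Bott element. This map is asserted to be an asymptotic morphism.

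On operators of propagation $R$, asymptotic multiplicativity requires the translated and untranslated elements to become close, uniformly over all $\gamma$ with $d(\gamma x,x)\le R$ for some $x\in\Delta$. The affine action used there is proper, so this requires the set of such $\gamma$ to be finite. That is (UP). The same requirement arises for their $\pi$-localization algebra, in which propagation along orbits need not shrink.

In our example (UP) fails for every $\Delta$: for each $m$, a conjugate of $g_m$ moves the point of $\Delta$ at level $l_m$ by $1$.

## 3. Proof of Theorem B

### 3.1. Standard tools

**The algebra of a Hilbert space.** Let $H$ be a separable infinite-dimensional real Hilbert space. The algebra $\mathcal A(H)$ is the inductive limit of the algebras $C_0(\mathbb R)\hat\otimes C_0(V,\operatorname{Cliff}V)$ over finite-dimensional $V\subset H$; see [HKT] and [HK, §4]. We forget its grading and use three facts.

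**(A1)** The algebra $\mathcal A(H)$ is separable, natural for isometries, and an inductive limit of type I algebras. It contains $C_0(Z)$ as a nondegenerate central subalgebra, where $Z=[0,\infty)\times H$. The space $Z$ has a locally compact topology in which, for each $v\in H$, the function
$$u=(s,w)\longmapsto|u-v|:=(s^2+\|w-v\|^2)^{1/2}$$
is continuous and proper.

**(A2)** There are $*$-homomorphisms $\beta_v:C_0(-1,1)\to\mathcal A(H)$, natural in $(H,v)$. For each $h$, the element $\beta_v(h)$ vanishes over $\{u:|u-v|\ge1\}$ and is a uniformly continuous function of $v$.

**(A3)** If a finite group $G$ acts linearly and isometrically on $H$, then $\beta_0$ induces an isomorphism on $K_*^G$.

Fact (A3) is the periodicity theorem of [HKT]. Fact (A2) follows from the definition $\beta_v(h)=h(C_v)$, where the Clifford operators satisfy $C_v^2=|u-v|^2$ and $\|C_v-C_w\|=\|v-w\|$.

**Parameters.** Let $E$ be a second countable, locally compact universal proper $\Gamma$-space [KS]. It is $G$-equivariantly contractible for each finite subgroup $G$. Fix a continuous cut-off function $c\ge0$ on $E$, so that the locally finite sum $\sum_\gamma c(\gamma^{-1}e)^2$ equals $1$.

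Kasparov's group $RKK^\Gamma(E;D,A)$ consists of classes of equivariant $C_0(E)$-linear cycles from $C_0(E,D)$ to $C_0(E,A)$. We use these formal properties [K, §2; MN, §§2–3].

- It is equivariantly homotopy invariant in $E$.
- In $D$, it takes countable direct sums to products and has six-term sequences for equivariantly semisplit extensions.
- For $G\le\Gamma$, there is a natural isomorphism $RKK^\Gamma(E;C_0(\Gamma/G)\otimes D,A)\cong RKK^G(E;D,A)$.

Now let $H=\ell^2$ with the trivial action, and let $H'=\ell^2(\Gamma\times Y,H)$ with $\Gamma$ acting by left translation. Write $Z,Z'$ for the corresponding spaces in (A1). Put
$$A=\mathcal A(H)\otimes\mathcal A(H'),\qquad \mathbb D=(-1,1)^2,\qquad\beta=\beta_0\otimes\beta_0:C_0(\mathbb D)\to A.$$

**Lemma 3.1.** *For each Rips complex $P$ of $X$, exterior product with $\beta$, followed by pullback to $E$, is an isomorphism*
$$T:K_*^\Gamma(P)\to RKK_*^\Gamma(E;C_0(P\times\mathbb D),A).$$

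*Proof.* Filter the barycentric subdivision of $P$ by its finitely many skeleta. The resulting extensions are equivariantly semisplit, by coning functions over simplices. The map $T$ is natural for Kasparov products in the first variable, so it respects the six-term sequences. By the five lemma and additivity, it suffices to treat $\Gamma/G\times\mathbb R^k$ in place of $P$, with $G$ finite.

Since $E$ is $G$-contractible, the properties above and ordinary Bott periodicity identify $T$, up to a degree shift, with
$$\beta_*:K_*^G(C_0(\mathbb D))\to K_*^G(A).$$
Write $\beta=(\beta_0\otimes1)\circ(1\otimes\beta_0)$. The map $1\otimes\beta_0$ is a suspension of the map in (A3) for $H'$. The map $\beta_0$ for $H$ is a $KK$-equivalence, by (A1), (A3) and the universal coefficient theorem. As $G$ acts trivially on $H$, the map $\beta_0\otimes1$ is a $KK^G$-equivalence. ∎

### 3.2. The proof

Let $\alpha\in K_i^\Gamma(P)$, with $P=P_d(X)$, satisfy $\operatorname{Ind}_\Gamma(\alpha)=0$. We find a larger Rips complex $P'$ such that $T(\iota_*\alpha)=0$, where $\iota:P\to P'$ is the inclusion. By Lemma 3.1, this proves the theorem.

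**Step 1: an invertible representative.** After increasing $d$, the index of $\alpha$ vanishes in $K_i(C^*(P)^\Gamma)$. By exactness, $\alpha$ lies in the image of
$$K_{i+1}(D^*)\to K_{i+1}(D^*/C^*(P)^\Gamma)\to K_i^\Gamma(P).$$
Hence $\alpha$ is represented by a cycle $(\mathcal H,F)$ in which $F$ is invariant, is a norm limit of finite propagation operators, and satisfies
$$F=F^*,\qquad F^2=1.$$
For $i=1$, take $F=2q-1$ with $q$ a projection over $D^*$. For $i=0$, take the odd operator whose off-diagonal entries are a unitary over $D^*$ and its adjoint. We also write $F$ for its amplifications $F\otimes1$.

**Step 2: a slowly varying Bott element.** Let $r\ge d$ and $0<\eta<1$. They will be fixed at the end of this step.

Rescale a coarse embedding $\xi:Y\to H$ so that $f=\xi\circ\pi$ satisfies $\|f(x)-f(x')\|\le\eta$ whenever $d(x,x')\le r$. Define functions on $Z$ by
$$\phi_y(u)=(3-|u-\xi(y)|)_+ .$$
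Since $Y$ has bounded geometry, this family is locally finite and $\sum_y\phi_y^2\le N^2$ for some $N$.

Choose $L$ so that $\|\xi(y)-\xi(y')\|\le5$ implies $d(y,y')\le L$. Choose embeddings $g_y:\pi^{-1}(B(y,L))\to H$ with common controls $\rho_\pm$, and extend them by zero to $X$. Take $\delta>0$ with $\delta N\rho_+(r)\le\eta$, and define
$$g:X\times Z\times E\to H',\qquad g(x,u,e)=\delta\,\Big(c(\gamma^{-1}e)\,\phi_y(u)\,g_y(\gamma^{-1}x)\Big)_{(\gamma,y)}.$$
This map is continuous and equivariant.

Suppose that $|u-f(x)|\le2$ and $|u-f(x')|\le2$. Whenever $\phi_y(u)\ne0$, the orbits of $x$ and $x'$ lie in the tube at $y$. Also $\phi_{\pi(x)}(u)\ge1$. Therefore
$$\delta\rho_-(d(x,x'))\le\|g(x,u,e)-g(x',u,e)\|\le\delta N\rho_+(d(x,x')). \tag{3.1}$$

Extend $f$ and $g$ affinely from $X$ to $P$. Call $z,z'\in P$ *close* if every vertex of $z$ is within $r$ of every vertex of $z'$. In particular, a point is close to each of its vertices. If $z,z'$ are close and $|u-f(z)|\le1$, then (3.1) applies to all their vertices. So for close $z,z'$,
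$$\|f(z)-f(z')\|\le\eta,\qquad \|g(z,u,e)-g(z',u,e)\|\le\eta\ \text{ if }|u-f(z)|\le1. \tag{3.2}$$

Define a $*$-homomorphism $\Theta:C_0(\mathbb D)\to C_b(P\times E,A)$ by
$$\Theta(h_1\otimes h_2)(z,e)=\big(\beta_{f(z)}(h_1)\otimes1\big)\cdot\big[u\mapsto\beta_{g(z,u,e)}(h_2)\big].$$
The second factor lies in $C_b(Z,\mathcal A(H'))$. By (A1) it is a multiplier of $A$ that commutes with the first factor. Only the compact set $\{u:|u-f(z)|\le1\}$ contributes to the product, so the product is continuous in $(z,e)$. Each $\Theta(h)$ is $\Gamma$-invariant.

Put $B=C_0(E,A)$. Then $\Theta$ acts on the Hilbert module $\mathcal H\otimes B$. Extend it unitally to $C(S^2)$, where $S^2$ is the one-point compactification of $\mathbb D$. Let $b\in M_2(C(S^2))$ be the Bott projection. We claim that $r$ and $\eta$ can be chosen so that
$$\|[F,\Theta(b)]\|<1. \tag{3.3}$$

By (3.2), (A2) and approximation by sums of elementary tensors,
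$$\|\Theta(b)(z,e)-\Theta(b)(z',e)\|\le\kappa(\eta)\qquad\text{for close }z,z'.$$
Here $\kappa(\eta)\to0$ as $\eta\to0$, and $\kappa$ does not depend on $r$, $f$ or $g$.

Choose $F_0$ of finite propagation with $\|F-F_0\|<1/4$. Partition $P$ into Borel sets, indexed by $x\in X$, such that $x$ is a vertex of every point in its set. Let $\chi_x$ be the corresponding projections on $\mathcal H$. Fix $r\ge d$ so that $\chi_xF_0\chi_{x'}=0$ when $d(x,x')>r$. Let $n$ bound the cardinality of $r$-balls in $X$.

The operator $\Theta'=\sum_x\chi_x\otimes\Theta(b)(x,\cdot)$ is within $\kappa(\eta)$ of $\Theta(b)$. The matrix of $[F_0,\Theta']$ has at most $n$ nonzero entries in each row and column, each of norm at most $\|F_0\|\kappa(\eta)$. Thus
$$\|[F,\Theta(b)]\|\le\tfrac12+(n+2)\|F_0\|\kappa(\eta).$$
Fix $\eta$ small enough that (3.3) holds.

**Step 3: a straight-line homotopy.** On $\Omega=E\times Z\times Z'$ define
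$$\lambda_x(e,u,u')=(2-|u-f(x)|)_+\,(2-|u'-g(x,u,e)|)_+\qquad(x\in X).$$
If $\lambda_x\lambda_{x'}\ne0$, then (3.1) gives $\delta\rho_-(d(x,x'))\le4$. Hence $d(x,x')\le d'$ for some constant $d'\ge d$. Put $P'=P_{d'}(X)$ and $U=\bigcup_x\{\lambda_x>0\}$. Each set $\{\lambda_x>0\}$ meets only finitely many others, so
$$\nu:U\to P',\qquad\nu(\omega)=\frac{\sum_x\lambda_x(\omega)\,x}{\sum_x\lambda_x(\omega)}$$
is a continuous equivariant map.

The algebra $C_0(P,B)$ is a $C_0(P\times\Omega)$-algebra. By (A2), each $\Theta(h)$ with $h\in C_0(\mathbb D)$ vanishes outside the open set
$$W=\{(z,e,u,u'):|u-f(z)|<1,\ |u'-g(z,u,e)|<1\}.$$
If $(z,\omega)\in W$, then (3.2) shows that $\lambda_x(\omega)>0$ for every vertex $x$ of $z$. So $\omega\in U$, and $z$ and $\nu(\omega)$ lie in a common simplex of $P'$. We can therefore define
$$\nu_s:W\to P',\qquad\nu_s(z,\omega)=(1-s)z+s\,\nu(\omega)\qquad(0\le s\le1).$$

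These maps give equivariant $C_0(E)$-linear homomorphisms
$$\theta_s:C_0(E\times P'\times\mathbb D)\to C_0(P,B),\qquad\theta_s(k\otimes\varphi\otimes h)=k\,(\varphi\circ\nu_s)\,\Theta(h).$$
To check this, take $\varphi$ compactly supported. Then $\varphi\circ\nu_s$ vanishes unless $z$ lies in a compact set independent of $s$. Choose $\psi\in C_c(P)$ equal to $1$ on that set. The element $k\psi\Theta(h)$ lies in the ideal of $C_0(P,B)$ over $W$. On this ideal, the functions $\varphi\circ\nu_s$ form a strictly continuous path of central multipliers. So $\theta_s$ is well defined and is a homotopy.

The class $T(\iota_*\alpha)$ is represented by $(\mathcal H\otimes B,\theta,F)$, where
$$\theta(k\otimes\varphi\otimes h)=k\,\varphi|_P\,\beta(h).$$
Replacing $(f,g)$ by $(tf,tg)$ in the formula for $\Theta$, for $0\le t\le1$, gives a homotopy from $\theta$ to $\theta_0$. Hence
$$T(\iota_*\alpha)=[\mathcal H\otimes B,\theta_1,F].$$

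**Step 4: the last cycle is zero.** Let $J$ be the ideal of $B$ over $U$. Since $W\subset P\times U$, the map $\theta_1$ takes values in $C_0(P,J)$. We may therefore replace $\mathcal H\otimes B$ by its submodule $\mathcal H\otimes J$. A homotopy between the two cycles is given by the module of paths in $\mathcal H\otimes B$ that end in $\mathcal H\otimes J$.

On $\mathcal H\otimes J$, the algebra $C_0(P')$ acts through the central multipliers $\varphi\circ\nu$ of $J$. *These commute exactly with $F$ and with $\Theta$.* Since also $F^2=1$, the unital extension of $\Theta$ defines a class
$$\zeta\in RKK_i^\Gamma(E;C_0(P'\times S^2),A)$$
whose restriction to $P'\times\mathbb D$ is $T(\iota_*\alpha)$.

Let $p$ be either of the projections $1$ and $b$ over $C(S^2)$, and put $q=\Theta(p)$. The product of $[p]\in K_0(C(S^2))$ with $\zeta$ is represented by $qFq$ on the range of $q$. We have
$$(qFq)^2=q-qF(1-q)Fq,\qquad\|qF(1-q)\|\le\|[F,q]\|<1,$$
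by (3.3). So $qFq$ is invertible. It is also self-adjoint and invariant, and it commutes with $C_0(E\times P')$. Deforming it to its sign gives a degenerate cycle.

Thus the product of $[b]-[1]$ with $\zeta$ is zero. Equivalently, the product of the Bott generator of $KK(\mathbb C,C_0(\mathbb D))$ with $T(\iota_*\alpha)$ is zero. That generator is a $KK$-equivalence, so $T(\iota_*\alpha)=0$. By Lemma 3.1, $\iota_*\alpha=0$. ∎
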